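# Convergent master equations for modular exciton density transfer, with errors uniform in time and system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized master equation for modular exciton density (GME-MED) is closed at all orders in the inter-module coupling $\epsilon$, and its expansion is proved to converge below a threshold that does not depend on the number of modules. The proof covers site-local Ohmic baths with rational spectral densities, at any reorganization energy and positive temperature. It does not assume equilibrium within modules. The expansion gives rate equations whose Euclidean error at order $k$ is $O(\epsilon^{k-1})$ after a short transient, uniformly in time and over all networks. In particular, multichromophoric Förster theory has error $O(\epsilon)$ at all times, or $O(\epsilon^2)$ if no three modules are mutually coupled. Both exponents are optimal.

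---

A photosynthetic membrane contains far more chromophores than a numerically exact method can follow. Simulations therefore group the chromophores into modules and connect these by multichromophoric Förster resonance energy transfer (MC-FRET) rates [1,2]. Jang, Hoyer, Fleming, and Whaley gave this procedure a microscopic basis with their GME-MED [3]. They truncated at second order in the inter-module coupling, closed the equation by assuming a thermal state within each module, and tested it on two modules. Does the error stay small after arbitrarily many hops through an arbitrarily large antenna? Can it be reduced systematically? Higher order kinetic expansions [4] and a fourth order extension of MC-FRET [5] are available, and numerical work finds convergence for some parameters and divergence for others [6]. Nonequilibrium and coherent corrections have also been derived [7]. Rigorous Förster kinetics at arbitrary bath coupling is known for two single chromophores with super-Ohmic baths [8]. Other results valid for all times concern weak bath coupling, for a fixed finite system [9] or a translation invariant lattice [10]. We know of no convergence proof or error bound for networks of multichromophoric modules.

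This work answers both questions. We obtain an exact, closed GME-MED with a convergent kernel, reduce it to a rate equation up to an exponentially decaying transient, and bound the error of every truncation independently of time and network. The main difficulty is that the relaxation time of a network can be arbitrarily long, so that a small error in the rates might accumulate. We show that every correction to MC-FRET is a sum over closed walks, and that the MC-FRET dissipation along the same walks controls it.

Set $\hbar=1$, and let $N$ modules share one exciton, with $H=\sum_nH_n+H_c$ and

$$H_n=H_n^e+\sum_{j\in n}Q_jB_j+H_n^g,\qquad H_c=\sum_{n\ne m}J_{nm}.\tag{1}$$

Here $Q_j=|j\rangle\langle j|$ projects on chromophore $j$, $1_n=\sum_{j\in n}Q_j$, and $J_{nm}=1_nH_c1_m=J_{mn}^\dagger$. The $B_j$ are coordinates of independent harmonic baths, and $H_n^g$ is the bath Hamiltonian of module $n$. The coupling is measured by

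$$\epsilon_{nm}=\|J_{nm}\|,\qquad \epsilon=\max_n\sum_m\epsilon_{nm}.\tag{2}$$

The geometry is arbitrary. The links may differ in strength by any factor, as dipolar couplings do.

We make two assumptions on the modules. First, the spectral densities $\mathcal J_j(\omega)$ come from a fixed finite list of odd rational functions. Each is positive for $\omega>0$, has $\mathcal J_j'(0)>0$, vanishes at infinity, and has only simple poles, none real or at a Matsubara frequency. Drude and Brownian oscillator baths are of this type. Second, the $H_n^e$ belong to a fixed compact set of connected Hermitian matrices of bounded size. Connected means that the nonzero off-diagonal elements link all chromophores of the module. Bounded static disorder is thus allowed. Below, $C$, $c$, $\gamma$, and $\epsilon_0$ are positive constants that depend only on this list, this set, and the inverse temperature $\beta$. The values of $C$ and $c$ may change between lines. We take $\epsilon_0$ small enough for the estimates that follow, and assume $\delta=\epsilon/\epsilon_0\le1$.

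The initial state is $\sigma\otimes\rho_b$, where $\rho_b$ is the thermal state of the free baths and $\sigma=\sum_n1_n\sigma1_n$ may contain any intra-module coherence. The modular exciton density (MED) is the vector $p(t)$ with components $p_n(t)=\mathrm{Tr}\{1_n\rho(t)\}$. We write $|\cdot|_r$, with $r=1,2$, for its $\ell^r$ norm.

We first represent the dynamics by the untruncated hierarchical equations of motion [11]. For $t>0$, contour integration gives the bath correlation function as

$$\alpha_j(t)=\int_{-\infty}^{\infty}\frac{d\omega}{\pi}\frac{\mathcal J_j(\omega)e^{-i\omega t}}{1-e^{-\beta\omega}}=\sum_ac_{ja}e^{-\nu_{ja}t},\qquad \alpha_j^*(t)=\sum_a\tilde c_{ja}e^{-\nu_{ja}t}.\tag{3}$$

For each $j$ the exponents are distinct and have positive real parts. All but finitely many are Matsubara frequencies, and $\eta_{ja}^2=|c_{ja}|+|\tilde c_{ja}|=O(1/a)$. Terms with $\eta_{ja}=0$ are omitted. Introduce auxiliary bosons $b_{ja}$ with vacuum $|0\rangle$. On electronic matrices $y$ with entries in their Fock space, equipped with the Hilbert–Schmidt norm, define

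$$\mathcal Ly=-i\Big[\sum_nH_n^e+H_c,\,y\Big]-\sum_{j,a}\Big\{\nu_{ja}b_{ja}^\dagger b_{ja}y+i\eta_{ja}b_{ja}[Q_j,y]+\frac{i}{\eta_{ja}}b_{ja}^\dagger(c_{ja}Q_jy-\tilde c_{ja}yQ_j)\Big\}.\tag{4}$$

Since $\sum_a\eta_{ja}^2/\mathrm{Re}\,\nu_{ja}<\infty$, the terms linear in $b$ and $b^\dagger$ have relative form bound zero with respect to $\sum\nu b^\dagger b$. That operator is sectorial and has compact resolvent. Hence $e^{t\mathcal L}$ is a holomorphic semigroup, compact for $t>0$ [12]. Discreteness of the spectrum for finitely many exponentials was shown in Ref. [13].

Start from $y(0)=\sigma\otimes|0\rangle$ and expand in the electronic Hamiltonian, which is bounded. Along ket and bra paths with site occupations $x_j(s)$ and $x_j'(s)$, the auxiliary state is a multiple of the coherent state $e^{\sum zb^\dagger}|0\rangle$, where

$$z_{ja}(t)=-\frac{i}{\eta_{ja}}\int_0^tds\,e^{-\nu_{ja}(t-s)}\{c_{ja}x_j(s)-\tilde c_{ja}x_j'(s)\}.\tag{5}$$

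The prefactor, $\exp\{-i\int_0^t ds\sum\eta_{ja}(x_j-x_j')z_{ja}\}$, is the Feynman–Vernon influence functional. Thus the vacuum component of $y$ equals the exact bath trace after any finite sequence of propagations and electronic superoperators.

The steady state approximation of Ref. [3] will be replaced by an estimate for a single module. Adjoin the electronic ground state to module $n$. Its hierarchy then has an excited block $\mathcal L_n$, two optical coherence blocks $\mathcal L_n^\pm$, and a free ground block. Let $\langle\!\langle1|y$ be the trace of the vacuum component of $y$. We will show that

$$\big\|e^{t\mathcal L_n}-y_n^s\langle\!\langle1|\big\|\le Ce^{-2\gamma t},\qquad\big\|e^{t\mathcal L_n^\pm}\big\|\le Ce^{-2\gamma t},\tag{6}$$

where $y_n^s$ represents the correlated thermal state $\rho_n^s\propto e^{-\beta H_n}$. The proof has three steps. We exclude undamped observables of the excited module, show that optical coherences decay, and transfer both facts to the hierarchy.

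The first step combines the spectral view of thermalization with asymptotic fields from scattering theory [14]. Let $\mathfrak M$ be the von Neumann algebra of the excited module in the thermal representation of its baths. It is generated by electronic matrices and the Weyl operators $W=\exp\{i\sum_j\int f_j(s)B_j(s)ds\}$, where the $f_j$ are real Schwartz functions and $B_j(s)$ evolves freely. We use two standard facts [15]: $\mathfrak M$ has trivial center, and a bounded perturbation of a dynamics with a faithful normal thermal state again has such a state. For $H_n^e=0$, the thermal state is a mixture of displaced bath states, which are normal because the reorganization energies are finite. Therefore $\rho_n^s$ is faithful, normal, and stationary.

Let $\tau_t$ and $\tau_t^0$ be the full and the free-bath Heisenberg evolutions. Call $A\in\mathfrak M$ an eigenoperator if $\tau_t(A)=e^{iEt}A$ with $E$ real. Conjugation by $W$ shifts $B_j(t)$ by the number $-h_j(t)$, where $h_j=-2(\mathrm{Im}\,\alpha_j)*f_j$. Comparing the propagators with and without this shift gives

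$$\tau_t(\tau^0_{-t}(W))=S_tW,\qquad \frac{dS_t}{dt}=i\sum_jh_j(t)\tau_t(Q_j)S_t,\qquad S_0=1.\tag{7}$$

Because $h_j$ is integrable, $S_t$ converges in norm to unitaries $S_\pm$ as $t\to\pm\infty$.

For every $A\in\mathfrak M$, the commutator $[A,\tau^0_{-t}(W)]$ tends strongly to zero. For polynomials in the generators this follows from the Weyl relations. In general, let $\Omega$ be the cyclic and separating vector of the electronic trace state times $\rho_b$. By Kaplansky's density theorem, $A$ differs from a polynomial by some $X$ with $\|X\|\le2\|A\|$ and $\|X\Omega\|$ arbitrarily small. For any $Y$ in the commutant,

$$\|X\tau_{-t}^0(W)\Omega\|=\|\tau_t^0(X)W\Omega\|\le\|X\|\,\|(W-Y)\Omega\|+\|Y\|\,\|X\Omega\|.$$

Choosing first $Y$ and then $X$ makes this small uniformly in $t$, which proves the assertion.

If $A$ is an eigenoperator, then $[A,S_tW]=e^{-iEt}\tau_t([A,\tau^0_{-t}(W)])$. Stationarity and faithfulness of $\rho_n^s$ give $[A,S_\pm W]=0$, so $A$ commutes with $S_+S_-^\dagger$. At first order in $f$ this reads

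$$\sum_j\int_{-\infty}^\infty dt\,h_j(t)\,[A,\tau_t(Q_j)]=0.$$

The Fourier transform of $h_j$ is proportional to $\mathcal J_j\hat f_j$, and $\mathcal J_j$ vanishes only at $\omega=0$. The bounded function $[A,\tau_t(Q_j)]$ therefore has Fourier support in $\{0\}$ and is constant.

This has two consequences: every eigenoperator commutes with $[H_n^e,Q_j]$, and $[A,Q_j]$ is again an eigenoperator. By the Jacobi identity, $A$ then commutes with all repeated commutators of site projectors with $[H_n^e,Q_j]$. For $l\ne j$, one and two commutators with $Q_l$ give $Q_lH_n^eQ_j\pm Q_jH_n^eQ_l$. These generate all electronic matrices, because the module is connected. Thus $A$ commutes with $Q_j$, hence with every $\tau_t(Q_j)$, hence with $S_+$, and finally with $W=S_+^\dagger(S_+W)$. So $A$ is a scalar.

For any $A\in\mathfrak M$, every weak limit point of the averages $t^{-1}\int_0^te^{-iEs}\tau_s(A)ds$ as $t\to\infty$ is an eigenoperator. These averages therefore converge to zero for $E\neq0$, and to $\mathrm{Tr}\{\rho_n^sA\}$ for $E=0$.

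For the second step, define $\mathcal J_c=(\sum_{j\in n}1/\mathcal J_j)^{-1}$. By the Cauchy–Schwarz inequality, the matrix with elements $\delta_{jl}\mathcal J_j-\mathcal J_c$ is positive semidefinite for $\omega>0$. The Gaussian baths are therefore equivalent to a common bath $B_c$ with density $\mathcal J_c$, coupled to $1_n$, and an independent remainder. The lineshape function of the common bath satisfies

$$\mathrm{Re}\,g_c(t)=\int_0^\infty\frac{d\omega}{\pi}\,\mathcal J_c(\omega)\coth\frac{\beta\omega}{2}\,\frac{1-\cos\omega t}{\omega^2}\ge c|t|-C,\tag{8}$$

because $\mathcal J_c$ is Ohmic. Since $1_n$ is conserved during propagation, the influence functional of $B_c$ factors out of any correlation function with a prescribed sequence of blocks. Its modulus is $\exp\{-\frac12\langle(\int\xi B_c\,ds)^2\rangle\}$, where $\xi=\pm1$ during optical coherences and zero otherwise. By Eq. (8), it tends to zero when one coherence interval grows and the other intervals stay fixed. The remaining factor is a correlation function of a unitary dynamics and is bounded.

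For the third step, we show that vectors prepared from the vacuum by propagations and electronic superoperators span a dense subspace. Their closed span is also invariant under the semigroup with $H_n^e$ removed, by the Dyson series. It therefore contains every electronic matrix times every coherent state of Eq. (5). Rapid switching extends this to all measurable paths with $x_j\ge0$ and $\sum_jx_j\le1$, and likewise for $x'$. These paths contain an open set of real bounded functions. By analyticity, a vector orthogonal to all their coherent states is also orthogonal to those of all complex paths. The corresponding $z$ are dense in $\ell^2$, since a Dirichlet series with distinct exponents that vanishes on an interval has zero coefficients. Coherent states are complete, so the vector is zero. The same argument applies to the covectors describing subsequent operations and measurement, whose coherent amplitudes are $-i\eta_{ja}\int e^{-\nu_{ja}s}(x_j-x_j')ds$.

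By compactness, each block of the semigroup is a finite sum of exponentials with $\mathrm{Re}\,z\ge0$ times polynomials in $t$, plus a part that decays exponentially in norm. Its matrix elements between the two dense sets are physical correlation functions. These are bounded, which excludes growing exponentials and polynomials. The time averages of the first step leave only the term $y_n^s\langle\!\langle1|$ in the excited block, and show that $y_n^s$ reproduces all correlation functions starting from $\rho_n^s$. The second step leaves no undamped term in the coherence blocks. This proves Eq. (6) for one module. A strict contraction at a fixed time, on a coherence block or on the invariant subspace $\langle\!\langle1|y=0$, persists under small changes of $H_n^e$. The constants are therefore uniform on the compact set of modules.

We now return to the network. Write $\mathcal L=\mathcal L_0+\mathcal L_c$ with $\mathcal L_c=-i[H_c,\cdot]$, and use the $\ell^r$ sum of the norms of the blocks $y_{nm}=1_ny1_m$. Define $\mathcal Py=\sum_ny_n^s\langle\!\langle1|y_{nn}$, with the auxiliary bosons of all other modules in the vacuum, and let $\mathcal Q=1-\mathcal P$. Identifying the range of $\mathcal P$ with $\mathbb C^N$ gives $p(t)=\mathcal Py(t)$ exactly.

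On a diagonal block, $e^{t\mathcal L_0}$ is $e^{t\mathcal L_n}$ times the free evolution of the other auxiliary bosons. On an off-diagonal block it is $e^{t\mathcal L_n^+}\otimes e^{t\mathcal L_m^-}$ times such a free evolution. The free factor is a contraction. It differs from the vacuum projector by at most $e^{-t\min\mathrm{Re}\,\nu}$, however many baths there are. Taking $2\gamma\le\min\mathrm{Re}\,\nu$, we obtain for both $r$ and all $N$

$$\|e^{t\mathcal L_0}\mathcal Q\|\le Ce^{-2\gamma t},\qquad\|\mathcal P\|\le C,\qquad\|\mathcal L_c\|\le2\epsilon,\qquad\mathcal P\mathcal L_c\mathcal P=0.\tag{9}$$

Elimination of $\mathcal Qy$ now yields the exact, closed GME-MED

$$\frac{dp}{dt}=\int_0^td\tau\,\mathcal K(t-\tau)p(\tau)+F(t),\tag{10}$$

$$\mathcal K(t)=\mathcal P\mathcal L_ce^{t\mathcal Q\mathcal L\mathcal Q}\mathcal L_c\mathcal P,\qquad F(t)=\mathcal P\mathcal L_ce^{t\mathcal Q\mathcal L\mathcal Q}\mathcal Qy(0).\tag{11}$$

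A subscript $k$ will denote the term of order $k$ in $H_c$. The Dyson series and Eq. (9) give $\|\mathcal K_k(t)\|\le(C\epsilon)^ke^{-\gamma t}$, and likewise for $F_k$. Both series therefore converge uniformly in $N$. For $m\ne n$, the leading term is

$$[\mathcal K_2(t)]_{mn}=2\,\mathrm{Re}\,\mathrm{tr}\{J_{nm}\mathcal I_m(t)J_{mn}\mathcal E_n(t)\},\tag{12}$$

where $\mathcal I_m(t)=\mathrm{Tr}_b\{e^{-iH_mt}\rho_be^{iH_m^gt}\}$ and $\mathcal E_n(t)=\mathrm{Tr}_b\{e^{-iH_n^gt}\rho_n^se^{iH_nt}\}$. This is the kernel of the closed equation in Ref. [3].

The memory can be removed with a Bloch equation [16]. Let $\mathcal G=\int_0^\infty e^{t\mathcal L_0}\mathcal Q\,dt$, and solve

$$T=\mathcal G(\mathcal L_c\mathcal P+\mathcal L_cT-TR),\qquad R=\mathcal P\mathcal L_cT\tag{13}$$

order by order. The numbers of products in $T_k$ have a generating function obeying $a=x(1+a+a^2)$, so they are at most $3^k$. Hence $\|T_k\|$ and $\|R_k\|$ are at most $(C\epsilon)^k$. The leading term $R_2=\int_0^\infty\mathcal K_2\,dt$ is the MC-FRET rate matrix.

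With $v=\mathcal Qy-Tp$, the equations of motion become $\dot p=Rp+\mathcal P\mathcal L_cv$ and $\dot v=(\mathcal Q\mathcal L\mathcal Q-T\mathcal P\mathcal L_c)v$. For small $\epsilon_0$ we have $\|v(t)\|\le Ce^{-3\gamma t/2}|p(0)|_r$ and $\|R\|\le\gamma/2$. Define the shifted initial value $\tilde p=p(0)+\int_0^\infty e^{-\tau R}\mathcal P\mathcal L_cv(\tau)d\tau$. Then

$$p(t)-e^{tR}\tilde p=-\int_t^\infty d\tau\,e^{(t-\tau)R}\mathcal P\mathcal L_cv(\tau).$$

If $\mathcal L_c$ is replaced by $\zeta\mathcal L_c$, all these quantities are analytic and obey the same bounds for complex $|\zeta|\le2/\delta$. The last integral has no term linear in $\zeta$, because $y(0)$ is block diagonal. The Schwarz lemma gives

$$|p(t)-e^{tR}\tilde p|_r\le C\delta^2e^{-\gamma t}|p(0)|_r.\tag{14}$$

Truncating $R$ using only its norm bound would give an error that grows with time. To do better, we use thermal equilibrium. Let $w_n=\mathrm{Tr}\{1_ne^{-\beta H}\}/Z_b$, where $Z_b$ is the free bath partition function and the ratio is understood as a limit of finite baths. The uncoupled values $w_n^0$ lie between $c$ and $C$. For a closed walk $\Gamma=(n_0,n_1,\dots,n_k=n_0)$, let $\epsilon(\Gamma)=\prod_i\epsilon_{n_{i-1}n_i}$. The imaginary time Dyson series writes $w_n$ as a sum over closed walks starting at $n$. Hölder's trace inequality bounds each term by $C\beta^k\epsilon(\Gamma)/k!$. Put $D=\mathrm{diag}(w_n)$, so that $D_1=0$, and define the flux matrix $G=RD$.

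The columns of $G$ sum to zero because a commutator has zero trace. Its rows also sum to zero. To see this, apply the first step above to a whole connected component of the network. The time average of $p(t)$ on that component tends to a positive multiple of $w$. By Eq. (14), $e^{tR}\tilde p$ is bounded and has the same average. Averaging its time derivative gives $Rw=0$.

Next we need a lower bound on the MC-FRET flux. Let $I_n(\omega)=\int e^{i\omega t}\mathcal I_n(t)dt$ be the absorption lineshape matrix. The thermal relation between emission and absorption [17] is $w_n^0\mathcal E_n(t)=\int\frac{d\omega}{2\pi}e^{-\beta\omega+i\omega t}I_n(\omega)$. For $m\neq n$ it gives

$$[G_2]_{mn}=\int\frac{d\omega}{2\pi}e^{-\beta\omega}\,\mathrm{tr}\{J_{nm}I_m(\omega)J_{mn}I_n(\omega)\}\ge c\,\epsilon_{nm}^2.\tag{15}$$

To prove the inequality, factor out the common bath. Then $I_n$ is the convolution of the Fourier transform $\phi$ of $e^{-g_c}$ with a positive matrix-valued measure of total mass $1_n$. The function $e^{-g_c/2}$ is itself a lineshape function and decays exponentially. Its transform is thus nonnegative, analytic, and positive almost everywhere. Since $\phi$ is proportional to the convolution square of that transform, $\phi$ is positive everywhere. So $I_n(\omega)$ is positive definite. Continuity and compactness give $I_n(\omega)\ge c1_n$ for $0\le\beta\omega\le1$, and Eq. (15) follows.

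The matrix $G_2$ is symmetric. Its Dirichlet form, $\mathcal D(u)=-u^\dagger G_2u=\frac12\sum_{n\neq m}[G_2]_{nm}|u_n-u_m|^2$, measures the MC-FRET dissipation. The central estimate is that this form controls every higher order:

$$|u^\dagger G_ku|\le(C\epsilon)^{k-2}\,\mathcal D(u)\qquad\text{for all }k\ge3\text{ and }u\in\mathbb C^N.\tag{16}$$

The proof adapts path comparison and cycle decomposition from the theory of Markov chains [18].

Each product in $R_k$ contains $k$ factors $\mathcal L_c$, separated by operators that preserve the blocks. Each $\mathcal L_c$ moves either the ket or the bra across one link. A contribution to $R_{nm}$ thus consists of two paths from $m$ to $n$, which join into a closed walk. Multiplication by $w_m$ appends another closed walk at $m$. Consequently $G_k=\sum_\Gamma G_\Gamma$, summed over closed walks of length $k$. The matrix $G_\Gamma$ is supported on the modules of $\Gamma$, and its absolute entries sum to at most $C^k\epsilon(\Gamma)$.

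Now scale each pair $J_{nm},J_{mn}$ by its own real parameter in $(0,1]$. The row and column sums of $G$ vanish for all values of these parameters, so they vanish for the coefficient of each monomial. All walks contributing to one monomial visit the same modules. In its quadratic form we may therefore subtract from $u$ its value at one of those modules. This gives

$$|u^\dagger G_ku|\le C^k\sum_\Gamma\epsilon(\Gamma)\max_{n,m\in\Gamma}|u_n-u_m|^2.$$

Let step $l$ be the weakest step of $\Gamma$. The other $k-1$ steps form a path that still visits every module of $\Gamma$. The maximum is therefore at most $(k-1)\sum_{i\ne l}|u_{n_i}-u_{n_{i-1}}|^2$. In term $i$, replace the coupling of step $l$ by that of step $i$, which is at least as large. Then drop the condition that step $l$ is weakest, fix $i$ and $l$, and sum over the modules of the path from its two free ends toward step $i$. Each of these $k-2$ sums contributes at most $\epsilon$. Thus

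$$\sum_\Gamma\epsilon(\Gamma)\max_{n,m\in\Gamma}|u_n-u_m|^2\le k^3\epsilon^{k-2}\sum_{n,m}\epsilon_{nm}^2|u_n-u_m|^2.\tag{17}$$

Together with Eq. (15), this proves Eq. (16).

For $k\ge2$, define the rate equation of order $k$ by truncating the fluxes and the thermal weights separately:

$$\frac{dq^{[k]}}{dt}=(G_2+\dots+G_k)(D_0+\dots+D_{k-2})^{-1}q^{[k]},\qquad q^{[k]}(0)=\tilde p_0+\dots+\tilde p_{k-2}.\tag{18}$$

It conserves total population, and each term of its fluxes and weights involves at most $k$ modules. For $k=2$ and $k=3$ the initial value is $p(0)$, and the rate matrices are $R_2$ and $R_2+R_3$.

To bound its error, again scale the coupling by $\zeta$ and put $M(\zeta)=\zeta^{-2}G(\zeta)=G_2+\zeta G_3+\cdots$. For small $\epsilon_0$ and $|\zeta|\le1/\delta$, Eq. (16) gives $|u^\dagger(M-G_2)u|\le\mathcal D(u)/4$, and the walk expansion gives $|w_n(\zeta)-w_n^0|\le w_n^0/4$. For $a,b\ge0$ and $|\theta|\le2\pi/3$ we have $|ae^{i\theta}+b|\ge(a+b)/2$. Hence, for $|\arg z|\le2\pi/3$,

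$$|u^\dagger(zD-M)u|\ge\tfrac14\{|z|\,u^\dagger D_0u+\mathcal D(u)\}.\tag{19}$$

The resolvent $(z-MD^{-1})^{-1}=D(zD-M)^{-1}$ thus has Euclidean norm at most $C/|z|$ in this sector. Cauchy's formula along the sector boundary, with an arc of radius $1/t$ around the origin, shows that

$$\Phi(\zeta)=\exp\{tM(\zeta)D(\zeta)^{-1}\}\,\tilde p(\zeta)$$

satisfies $|\Phi(\zeta)|_2\le C|p(0)|_2$ for every $t\ge0$.

All the estimates hold term by term. The same bound therefore applies when $M$, $D$, and $\tilde p$ are each truncated after $\zeta^{k-2}$, with $C$ independent of $k$. The two analytic functions agree through order $\zeta^{k-2}$, and at $\zeta=1$ they equal $e^{tR}\tilde p$ and $q^{[k]}(t)$. The Schwarz lemma and Eq. (14) yield

$$\boxed{\;|p(t)-q^{[k]}(t)|_2\le C\big(\delta^{k-1}+\delta^2e^{-\gamma t}\big)\,|p(0)|_2\;}\tag{20}$$

for all $t\ge0$, all $k\ge2$, and every network with $\epsilon\le\epsilon_0$.

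The error summed over all modules can also be bounded. For real $\zeta\ne0$, Eq. (14) places $\Phi(\zeta)$ within $\ell^1$ distance $C$ of a physical probability vector, namely the MED at time $t/\zeta^2$ for the coupling $\zeta H_c$. So $|\Phi|_1\le C$ on the real diameter of the disc, while $|\Phi|_1\le C\sqrt N$ on the whole disc. In either half-disc, the harmonic measure of the arc is

$$\frac2\pi\Big|\arg\frac{1+\delta\zeta}{1-\delta\zeta}\Big|\le2\delta|\zeta|.$$

The maximum principle for the subharmonic function $\ln|\Phi|_1$ gives $|\Phi(\zeta)|_1\le CN^{\delta|\zeta|}$. This is bounded independently of $N$ for $|\zeta|\le1/[\delta\ln(eN)]$. Since $\Phi(0)=q^{[2]}(t)$, the Schwarz lemma on this smaller disc gives

$$\boxed{\;\sup_{t\ge0}\sum_n|p_n(t)-q_n^{[2]}(t)|\le C\delta\ln(eN).\;}\tag{21}$$

If the smaller disc does not contain $\zeta=1$, the inequality is trivial.

Equations (20) and (21), together with the convergence of Eq. (10), are the main results of this letter. For $k=2$, Eq. (20) shows that the Pauli equation with MC-FRET rates has error $O(\delta)$ at all times. Closed walks of length three are triangles of mutually coupled modules. If there are none, then $R_3=0$ and $\Phi'(0)=0$. The Euclidean error is then $O(\delta^2)$, and the right side of Eq. (21) improves to $C[\delta\ln(eN)]^2$. In any network, adding $R_3$ gives Euclidean error $O(\delta^2)$.

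The same proof covers the closed second order GME-MED of Ref. [3], including its memory. That equation results from replacing $\mathcal L_c$ by $\mathcal P\mathcal L_c+\mathcal L_c\mathcal P$ and $y(0)$ by $\mathcal Py(0)$. Equation (13) then gives the same $R_2$ and $R_3=0$. Induction from $R_2w^0=0$ gives $Rw^0=0$, so the argument applies with $D=D_0$. The solution therefore stays within $C\delta^2|p(0)|_2$ of the MC-FRET solution and has the same Euclidean error bounds. In particular, retaining the second order memory cannot remove an error of first order.

As a demonstration that such an error occurs, take three single-chromophore modules with equal real couplings $J$, and excite the first. The walks contributing to $[R_3]_{11}$ carry either the ket or the bra around the triangle, in either direction. The three baths factorize, giving

$$[R_3]_{11}=-4J^3\,\mathrm{Im}\int_0^\infty\!dt\int_0^\infty\!dt'\,\mathcal E_1(t+t')\,\mathcal I_2(t)\,\mathcal I_3(t').\tag{22}$$

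For a large site energy $E_2$, integration by parts in $t$ gives $[R_3]_{11}=2J[R_2]_{31}/E_2+o(1/E_2)$. This is the interference of direct transfer with superexchange, and it is nonzero by Eq. (15). Fix such an $E_2$ and let $J\to0$ at $t=s/J^2$, with $s$ small and fixed. The expansion of $\Phi$ then shows that both MC-FRET and the second order GME-MED have an error proportional to $J$.

The second order bound for MC-FRET without triangles is also optimal. For two modules, the exact transferred population is at most $\epsilon^2t^2$. At a fixed time, MC-FRET transfers at least $c\epsilon^2t$ as $\epsilon\to0$. For small fixed $t$ these differ at order $\epsilon^2$.

Several limitations remain. The threshold $\epsilon_0$ is fixed by the properties of single modules, but our proof gives no numerical value for it. The two-dimer Fenna–Matthews–Olson model of Ref. [3] satisfies our assumptions on the modules and has no triangle, but we have not shown that its physical couplings lie below $\epsilon_0$. The bounds refer to exact lineshapes, so approximations to these add their own error. We have not treated traps, or the time dependent and off-diagonal bath couplings allowed in the formal equations of Ref. [3]. For $k>2$ some rates in Eq. (18) may be negative, although Eq. (20) limits any negative population. Finally, we do not know whether the logarithm in Eq. (21) is necessary.

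In summary, the expansion that begins with the GME-MED converges at weak inter-module coupling, for any strength of the local baths and any number of modules. Calculations on clusters of at most $k$ modules determine a rate equation whose Euclidean error, after a short transient, is $O(\epsilon^{k-1})$ for an antenna of any size and over any length of time.

---

[1] H. Sumi, J. Phys. Chem. B **103**, 252 (1999); S. Jang, M. D. Newton, and R. J. Silbey, Phys. Rev. Lett. **92**, 218301 (2004).

[2] D. I. G. Bennett, K. Amarnath, and G. R. Fleming, J. Am. Chem. Soc. **135**, 9164 (2013); K. H. Cho, S. J. Jang, and Y. M. Rhee, arXiv:2606.10103.

[3] S. Jang, S. Hoyer, G. Fleming, and K. B. Whaley, Phys. Rev. Lett. **113**, 188102 (2014); arXiv:1311.2091.

[4] J. Wu and J. Cao, J. Chem. Phys. **139**, 044102 (2013); J. Wu, Z. Tang, Z. Gong, J. Cao, and S. Mukamel, J. Phys. Chem. Lett. **6**, 1240 (2015).

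[5] Jansen and co-workers, "Fourth-order extension of multichromophoric Förster energy transfer," J. Chem. Phys. **165**, 024111 (2026). We know this work only through its citation by Bruschi and Mančal [7].

[6] Z. Gong, Z. Tang, S. Mukamel, J. Cao, and J. Wu, arXiv:1502.02792.

[7] A. Trushechkin, arXiv:1902.00554 and arXiv:2109.01888; M. Meyer-Mölleringhof, P. Martinez-Azcona, A. Chenu, and T. Mančal, arXiv:2602.17789; M. Bruschi and T. Mančal, arXiv:2612.30521.

[8] M. Könenberg and M. Merkli, J. Math. Phys. **57**, 033302 (2016); M. Merkli *et al.*, arXiv:1512.08810.

[9] M. Merkli, Quantum **6**, 615 (2022); T. Ikeuchi and T. Mori, arXiv:2604.21366.

[10] W. De Roeck, J. Fröhlich, and A. Pizzo, Commun. Math. Phys. **293**, 361 (2010).

[11] Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. **58**, 101 (1989); Y. Tanimura, J. Chem. Phys. **153**, 020901 (2020).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chaps. VI and IX.

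[13] V. Vadimov, arXiv:2604.22568.

[14] V. Jakšić and C.-A. Pillet, Commun. Math. Phys. **178**, 627 (1996); R. Høegh-Krohn, J. Math. Phys. **9**, 2075 (1968).

[15] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963); J. Dereziński, V. Jakšić, and C.-A. Pillet, Rev. Math. Phys. **15**, 447 (2003).

[16] C. Bloch, Nucl. Phys. **6**, 329 (1958); D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, arXiv:2011.04713.

[17] L. Banchi, G. Costagliola, A. Ishizaki, and P. Giorda, J. Chem. Phys. **138**, 184107 (2013).

[18] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993); T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, Berlin, 2012).
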